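\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\m{\mathfrak m}
\def\mly{\mathfrak m_{\rm LY}}
\def\uth{\underline\theta}
\def\uL{\underline L}
\def\D{\mathcal D}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\cP{\mathcal P}
\def\C{\mathcal C}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\og{\mathring\gamma}
\def\oD{\mathring\Delta}

\begin{document}
\title[]{A spinorial quasi-local mass and its sharp bound by the Bondi mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a closed spacelike submanifold $\Sigma$ of codimension two in a spacetime, we define a mass $\m(\Sigma)$ from the Dirac operator of $\Sigma$, twisted by the normal connection and weighted by the null expansions. No isometric embedding or admissibility condition is needed. The mass is nonnegative under the dominant energy condition, vanishes on boundaries of domains in Minkowski spacetime, and equals the irreducible mass on a marginally trapped surface. Our main result is that, in every dimension, $\m(\Sigma)$ is at most the Bondi mass of the outgoing null hypersurface of $\Sigma$, provided this hypersurface reaches null infinity smoothly. This extends the null Penrose inequality sharply to untrapped surfaces. The proof uses the recent spacetime Penrose inequality. In dimension four we also show that $\m$ bounds the Liu-Yau mass from below and tends to the ADM mass on large spheres.
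\end{abstract}

\maketitle

\section{Introduction}

Wang and Yau \cite{wy} attach an energy $E(\Sigma,X,T_0)$ to a spacelike $2$-sphere $\Sigma$, an isometric embedding $X$ of $\Sigma$ into $\R^{3,1}$ and an observer $T_0=(\sqrt{1+|a|^2},a)$. When $X$ has image in $\R^3$, Miao, Tam and Xie \cite{mtx} prove
\begin{equation}\label{mtx}
E(\Sigma,X,T_0)\ge-\la T_0,\W\ra,\qquad \W=(\mly(\Sigma),\V).
\end{equation}
Here $\mly$ is the Liu-Yau mass and $8\pi\V\in\R^3$ is the integral of the vector field dual to the normal connection form. They deduce that $\inf_{T_0}E$ tends to the ADM mass along large spheres.

One would like to compare quasi-local and total mass without passing to a limit: the mass inside a given surface should not exceed the total mass. This fails for $\mly$, which equals $r(1-\sqrt{1-2m/r})>m$ on a Schwarzschild sphere. It fails for the Hawking mass, which exceeds $m$ on every non-symmetric cut of a Schwarzschild null cone. The Bartnik mass is bounded by the total mass by definition, but it cannot be computed. In this paper we give an explicit nonnegative mass for which the comparison holds at null infinity and is sharp.

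Let $\Sigma^n$, $n\ge2$, be a closed spacelike spin submanifold of a spacetime $N^{n+2}$. Let $L,\uL$ be its outward and inward future null normals, with $\la L,\uL\ra=-2$. Put
\[
\theta=\dv_\Sigma L,\qquad \uth=-\dv_\Sigma\uL,\qquad \zeta(Y)=-\tfrac12\la\nabla_YL,\uL\ra .
\]
The mean curvature vector has squared length $|H|^2=\theta\uth$. We assume $\theta>0$ and $\uth\ge0$ on $\Sigma$. Let $D_\Sigma$ be the Dirac operator of $\Sigma$. For a spinor field $b$ and $s\ge0$, define
\begin{equation}\label{Q}
\Q_s(b)=\int_\Sigma\Big(\frac4\theta|\D b|^2-s\,\uth\,|b|^2\Big),\qquad \D=D_\Sigma-\tfrac12\,\zeta\cdot{}.
\end{equation}
Define $\kappa_1\ge\kappa_2\ge\cdots$ in $[0,\infty]$ by
\[
\kappa_j^{-2}=\sup\{s\ge0:\ \Q_s\text{ has fewer than $j$ negative eigenvalues}\}.
\]
If $\D$ is invertible, these are the singular values of $\frac12\uth^{1/2}\D^{-1}\theta^{1/2}$. They do not depend on the scaling of $L$. Indeed, $L\mapsto e^{\vartheta}L$ replaces $(\theta,\uth,\zeta)$ by $(e^\vartheta\theta,e^{-\vartheta}\uth,\zeta+d\vartheta)$, and $b\mapsto e^{\vartheta/2}b$ then preserves $\Q_s$. Let $\ell=2^{[n/2]+1}$ and let $\omega_n$ be the area of the unit $n$-sphere. When $\kappa_1\le1$, we set
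\begin{equation}\label{mass}
\m(\Sigma)=\frac12\Big(\frac{|\Sigma|}{\omega_n}\Big)^{\frac{n-1}n}\ \prod_{j=1}^{\ell}\big(1-\kappa_j^2\big)^{1/\ell}.
\end{equation}
On a symmetry sphere of radius $r$ we have $\kappa_1=\dots=\kappa_\ell=r|H|/n$, so $\m$ is the Misner-Sharp mass. If $\uth\equiv0$, all $\kappa_j$ vanish and $\m$ is the irreducible mass. In Section 2 we will prove:

{\it Suppose $\Sigma$ bounds a compact spin spacelike hypersurface $\Omega$ on which the dominant energy condition holds. Then $\kappa_1\le1$, so $\m(\Sigma)\ge0$. If $\uth>0$, then $\m(\Sigma)=0$ exactly when $\Omega$ carries a nonzero parallel spacetime spinor. In particular $\m(\Sigma)=0$ if $N$ is Minkowski spacetime.}

Now let $\C\cong[t_0,\infty)\times S^n$ be a smooth outgoing null hypersurface with generator $L=\partial_t$ and first cut $\Sigma=\{t=t_0\}$. Let $\gamma$ be the metric of the cuts $\{t=\text{const}\}$, $\og$ the unit round metric, and $\la f\ra$ the $\og$-average of $f$. We call $\C$ {\it asymptotically flat} if, for large $t=r$, we have $\gamma=r^2\og(e^h\cdot,\cdot)$ with $h$ symmetric and trace free, and
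\begin{equation}\label{af}
\|h\|_{C^2}+\|r\partial_rh\|_{C^2}+\|\zeta\|_{C^1}\le Cr^{-q},\qquad |\uth|\le Cr^{-1}
\end{equation}
for some $q>(n-1)/2$, with norms taken on $(S^n,\og)$. Thus $r$ is a luminosity distance and $\theta=n/r$. The {\it Bondi energy} is the limit, assumed to exist,
\begin{equation}\label{bondi}
E_B=\lim_{r\to\infty}\mathcal M(r),\qquad \mathcal M(r)=\frac12\Big(r^{n-1}-\frac{r^n}n\la\uth\ra\Big).
\end{equation}
For $n=2$, \eqref{af} holds with $q=1$ in Bondi coordinates and $\mathcal M(r)$ is the Hawking mass. The Bondi mass is the infimum of $E_B$ over all asymptotic frames. Our main result is the following.

\begin{thm}\label{main}
Let $\C$ be an asymptotically flat null hypersurface along which the dominant energy condition holds. Suppose its first cut $\Sigma$ has $\uth\ge0$ and $\kappa_1\le1$. Then, in every asymptotic frame,
\[
E_B\ge\m(\Sigma).
\]
Hence the Bondi mass of $\C$ is at least $\m(\Sigma)$.
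\end{thm}

There is no assumption of convexity, symmetry or smallness. Equality holds for the symmetry spheres of Schwarzschild spacetime. The case $\uth\equiv0$ is the null Penrose inequality. Under additional hypotheses on $\C$, that inequality was proved by Sauter \cite{sa}, Alexakis \cite{al}, Mars and Soria \cite{ms} and Roesch \cite{ro}. The point of Theorem \ref{main} is that a sharp bound persists for untrapped surfaces, and that it is strictly positive unless the enclosed region has a parallel spinor.

The idea is that the constraints on $\C$ are linear in $\uth$. If $\uth$ is replaced on $\Sigma$ by $s\uth$, the energy-momentum at infinity is therefore an affine function of $s$. The Penrose inequality controls it at $s=0$, and Witten's argument controls it for $s<\kappa_j^{-2}$. Together they give the bound at $s=1$. To apply these two tools we convert the null data into smooth asymptotically flat spacelike data. The Penrose inequality we use is the spacetime version in the recent preprint \cite{oai}, recalled as Theorem \ref{pen}. Theorem \ref{main} depends on that preprint; our other results do not.

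In Section 4 we relate $\m$ to the estimate \eqref{mtx}:

{\it Let $n=2$. If $\Sigma$ is a sphere with positive Gaussian curvature, $\uth>0$ and $\kappa_1\le1$, then $\mly(\Sigma)\ge\m(\Sigma)$. Along large coordinate spheres, $\m$ tends to the ADM mass.}

Several ingredients come from earlier work. For $\zeta=0$ and $\theta=\uth$, the inequality $\kappa_1\le1$ and its equality case are due to Hijazi and Montiel \cite{hm}, and our proof follows theirs. Positive mass theorems under a spectral boundary condition go back to Herzlich \cite{he}. Raulot \cite{ra2} obtains spacetime eigenvalue estimates through Jang's equation. Multiplying the mean curvature by a parameter is an idea of Bray and Jauregui \cite{ja}. Jauregui's time-symmetric mass has the form \eqref{mass}, with a fill-in threshold in place of $\kappa_j^{-1}$. Other spinorial masses are studied in \cite{dm,lo}. That of Dougan and Mason \cite{dm} increases along outgoing null hypersurfaces, but to our knowledge it gives no bound on the area of a horizon.

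\section{Positivity of the quasi-local mass}

Let $(\Omega,g,k)$ be a connected spin spacelike hypersurface with future unit normal $e_0$ and second fundamental form $k=\nabla e_0$. Let $\mu$ and $J$ be its energy and momentum densities, so that the dominant energy condition is $\mu\ge|J|$. The spacetime spinor bundle $\mathbb S$ has rank $\ell$. We use the convention $Y\cdot Y=-\la Y,Y\ra$, the positive Hermitian product defined by $e_0$, and the spacetime connection $\bar\nabla_Y=\nabla_Y+\frac12k(Y)\cdot e_0\cdot$. Let $\bar D$ be the Dirac-Witten operator. On a compact region $U$ with outward normal $\nu$, Witten's identity \cite{wi,bc} gives
\begin{equation}\label{wit}
\int_{\partial U}\la\T\psi,\psi\ra\ge\int_U\Big(|\bar\nabla\psi|^2-|\bar D\psi|^2+\tfrac12(\mu-|J|)|\psi|^2\Big).
\end{equation}
Here $\T=\sum_a\nu\cdot e_a\cdot\bar\nabla_{e_a}$, where $\{e_a\}$ is an orthonormal frame of the boundary, and real parts are understood.

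Along $\Sigma$ take $L=e_0+\nu$ and $\uL=e_0-\nu$. Let $\mathsf H=\dv_\Sigma\nu$ and $p=\tr_\Sigma k$. Then $\theta=\mathsf H+p$, $\uth=\mathsf H-p$ and $\zeta=k(\nu,\cdot)$. The involution $\Gamma=\nu\cdot e_0$ splits $\mathbb S$ into eigenbundles $\mathbb S^\pm$, each a copy of the spinor bundle of $\Sigma$. From the spinorial Gauss formula and $\sum_ae_a\cdot k(e_a)=-p+\zeta\cdot\nu$ we get
\begin{equation}\label{T}
\T=\nu\cdot\big(D_\Sigma+\tfrac12\zeta\cdot\Gamma\big)-\tfrac12(\mathsf H+p\,\Gamma).
\end{equation}
The first term is self-adjoint and interchanges $\mathbb S^\pm$. Write $\psi=a+b$ with $a\in\mathbb S^+$ and $b\in\mathbb S^-$. Completing the square, we obtain
\begin{equation}\label{sq}
\int_\Sigma\la\T\psi,\psi\ra=\frac12\Q_1(b)-\int_\Sigma\frac\theta2\Big|a-\frac2\theta\,\nu\cdot\D b\Big|^2 .
\end{equation}

For an asymptotically flat end with ADM energy-momentum $(E,P)$, the boundary term at infinity in \eqref{wit} is $\frac12n\omega_n\cP(\psi_0)$, where $\psi_0\in\mathbb C^\ell$ is the limit of $\psi$. The Hermitian form $\cP$ is linear in $(E,P)$. Its eigenvalues are $E\pm|P|$, each with multiplicity $\ell/2$.

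\begin{thm}\label{pos}
Suppose $\mu\ge|J|$ on $\Omega$, $\partial\Omega=\Sigma$, and $\theta>0$, $\uth\ge0$.
\begin{enumerate}
\item[(i)] If $\Omega$ is compact and $\nu$ points out of $\Omega$, then $\kappa_1\le1$.
\item[(ii)] If in addition $\uth>0$, the number of $j$ with $\kappa_j=1$ is the dimension of the space of $\bar\nabla$-parallel spinors on $\Omega$.
\item[(iii)] Suppose instead that $\Omega$ is complete with one asymptotically flat end and $\nu$ points into $\Omega$. If $\Q_1$ has fewer than $j$ negative eigenvalues, so does $\cP$. If $\Q_1\ge0$ and $\mu>|J|$ somewhere, then $E>|P|$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The boundary condition $b=0$ is elliptic and self-adjoint for $\bar D$ \cite{bc}. If $\bar D\psi=0$ and $b=0$, then \eqref{wit} and \eqref{sq} show that $\psi$ is parallel and $a=0$, so $\psi=0$. Hence every smooth $b$ is the $\mathbb S^-$-part of the boundary value of a solution of $\bar D\psi=0$. For this solution,
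\begin{equation}\label{Qpos}
\tfrac12\Q_1(b)\ge\int_\Omega|\bar\nabla\psi|^2\ge0 .
\end{equation}

(ii) The number in question is the nullity of $\Q_1$. If $\Q_1(b)=0$, the solution $\psi$ is parallel by \eqref{Qpos}. Conversely, a parallel $\psi$ has $\T\psi=0$. The $\mathbb S^+$-part of this equation is
\begin{equation}\label{bc}
\nu\cdot\D b=\tfrac12\theta\,a .
\end{equation}
So $b$ determines $\psi$, and $\Q_1(b)=0$ by \eqref{sq}.

(iii) Let $\mathcal H$ be the completion, in the norm $\|\bar\nabla\psi\|_{L^2}$, of the smooth spinors of bounded support. By \cite{bc}, the map $\psi\mapsto(\bar D\psi,b)$ from $\mathcal H$ to $L^2(\Omega)\oplus H^{1/2}(\Sigma)$ is Fredholm. By self-adjointness its cokernel consists of $L^2$ solutions of the homogeneous problem. These lie in $\mathcal H$, so the index is nonnegative.

The operator $\D:H^{1/2}\to H^{-1/2}$ has index zero, and $\psi\mapsto\theta a\in H^{-1/2}$ is compact. Therefore
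\[
\psi\mapsto\big(\bar D\psi,\ \nu\cdot\D b-\tfrac12\theta a\big)
\]
also has nonnegative index. Enlarge its domain by the $\ell$-dimensional space of spinors that are constant in the end. The kernel $\mathcal K$ then has dimension at least $\ell$. For $\psi\in\mathcal K$, \eqref{wit}, \eqref{sq} and \eqref{bc} give
\[
\tfrac12n\omega_n\cP(\psi_0)\ge\int_\Omega\Big(|\bar\nabla\psi|^2+\tfrac12(\mu-|J|)|\psi|^2\Big)+\tfrac12\Q_1(b).
\]
We have $\Q_1(b)\ge0$ on a subspace of $\mathcal K$ of codimension less than $j$. On this subspace $\psi_0=0$ forces $\psi=0$. So $\cP\ge0$ on a subspace of $\mathbb C^\ell$ of dimension greater than $\ell-j$. If $\mu>|J|$ somewhere, the integral above is positive for every $\psi\ne0$. This gives the last assertion.
\end{proof}

A surface is {\it time-flat} \cite{bj} if $\dv\zeta=0$ when $L$ is scaled so that $\theta=\uth$. Chen, Wang and Wang \cite{cww} study whether time-flat spheres in $\R^{3,1}$ lie in hyperplanes, and prove this in special cases. Theorem \ref{pos} settles the question for boundaries.

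\begin{coro}
Let $\Sigma\subset\R^{3,1}$ be a time-flat $2$-sphere with $\theta,\uth>0$ which bounds a compact spacelike hypersurface. Then $\Sigma$ lies in a spacelike hyperplane.
\end{coro}

\begin{proof}
Use the normal frame $(e_0,\nu)$ with $p=0$. If $\T\psi=0$, then \eqref{bc} holds and $\Q_1(b)=0$. By the proof of (ii), $\psi$ is constant. So $\ker\T$ consists exactly of the constant spinors.

Let $\gamma_5=e_1\cdot e_2\cdot\Gamma$ be the constant volume element. Since $\zeta$ is co-exact, there is a function $f$ with $df\cdot e_1\cdot e_2=\frac12\zeta$. By \eqref{T},
\[
\T=e^{-f\gamma_5}\big(\nu\cdot D_\Sigma-\tfrac12|H|\big)e^{f\gamma_5}.
\]
Multiplication by $e_0$ commutes with $\nu\cdot D_\Sigma$ and anticommutes with $\gamma_5$. Hence $e_0\cdot e^{2f\gamma_5}$ commutes with $\T$. It maps constant spinors to constant spinors, so it is a constant element of the Clifford algebra. Its parts of degree one and three show that $\cos(2f)e_0$ and $\sin(2f)e_0$ are constant. Thus $e_0$ is constant.
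\end{proof}

\section{Estimate of the quasi-local mass by the Bondi mass}

We use the following special case of the spacetime Penrose inequality.

\begin{thm}\cite{oai}\label{pen}
Let $(\Omega^{n+1},g,k)$, $n\ge2$, be a smooth connected orientable initial data set with $\mu\ge|J|$, complete up to its compact boundary $\Sigma$, and with one asymptotically flat end. Assume that $g-\delta=O(r^{1-n})$ and $k=O(r^{-n})$, with the corresponding decay of all derivatives. Assume also $\mu,J=O(r^{-n-2})$ and $E>|P|$. If $\mathsf H+p\le0$ on $\Sigma$ for the normal pointing into $\Omega$, then
\[
\sqrt{E^2-|P|^2}\ge\tfrac12(A_*/\omega_n)^{\frac{n-1}n},
\]
where $A_*>0$ is the infimum of the areas of hypersurfaces enclosing $\Sigma$.
\end{thm}

We first record the constraints for foliated data. On $[t_0,\infty)\times S^n$ let $g=u^2dt^2+\gamma$ and $\nu=u^{-1}\partial_t$. A dot denotes $\partial_t$, and $d$, $\dv$, $\Delta$, $R_\gamma$ refer to the leaves. Put $\chi=\frac12\dot\gamma$, $A=\chi/u$ and $\mathsf H=\tr A$. Decompose $k$ into its tangential part $B$, the form $\eta=k(\nu,\cdot)$ and the function $z=k(\nu,\nu)$. Let $p=\tr B$ and $\theta_\pm=\mathsf H\pm p$. The Gauss and Codazzi equations give
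\begin{align}
\mu\pm J(\nu)={}&\tfrac12R_\gamma-\frac{\Delta u+\dot\theta_\pm}{u}-\tfrac12\theta_+\theta_--\tfrac12|A\pm B|^2-|\eta|^2\notag\\
&\pm z\theta_\pm\pm u^{-2}\dv(u^2\eta),\label{c1}\\
uJ^\top={}&\dot\eta+u\mathsf H\eta+\dv(uB)-u\,dp-d(uz).\label{c2}
\end{align}
The strict condition $\mu>|J|$ means that both quantities in \eqref{c1} are positive and their product exceeds $|J^\top|^2$.

By {\it null data} we mean a quadruple $(\gamma,\beta,\zeta,\uth)$ on the same manifold, where $\beta$ is a function. With $\theta=\tr\chi$, define
\begin{align}
\mathsf a&=\beta\theta-\dot\theta-|\chi|^2,\label{a}\\
\mathsf j&=\dot\zeta+\theta\zeta+\dv\chi-d\theta-d\beta,\label{j}\\
2\mathsf b&=R_\gamma-\dot{\uth}-(\theta+\beta)\uth-2|\zeta|^2-2\dv\zeta.\label{b}
\end{align}
The hypersurface $\C$ defines null data with $\nabla_LL=\beta L$. Its structure equations (see \cite{gj}) say that $\mathsf a=G(L,L)$, $\mathsf j=G(L,\cdot)$ and $2\mathsf b=G(L,\uL)$, where $G$ is the Einstein tensor. The dominant energy condition therefore implies
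\begin{equation}\label{dec}
\mathsf a\ge0,\qquad\mathsf b\ge0,\qquad 2\mathsf a\mathsf b\ge|\mathsf j|^2 .
\end{equation}
In particular $\dot\theta\le\beta\theta$. Since $\theta>0$ for large $t$, we have $\theta>0$ on all of $\C$.

We call null data {\it standard} if the following hold. The metric $\gamma$ is smooth, $\zeta$ and $\uth$ are continuous, and all the data are piecewise smooth in $t$. We have $\theta>0$ and \eqref{dec}. Finally, for large $t=r$,
\begin{equation}\label{std}
\gamma=r^2\og,\qquad\beta=0,\qquad\zeta=0,\qquad \uth=\frac nr\big(1-2Mr^{1-n}\big)
\end{equation}
for a smooth function $M$ on $S^n$. By \eqref{b}, the last equation is equivalent to $\mathsf b=0$, given the other three.

\begin{lem}\label{flat}
For every $\varepsilon>0$ there are standard null data which agree with those of $\C$ near $\Sigma$ and have $\la M\ra\le E_B+\varepsilon$.
\end{lem}

\begin{proof}
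Let $\varphi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Keep the data for $r\le R$, where $R$ is large. For $r\ge R$, replace $h$ by $\varphi(r/R)h$. The area form is unchanged, so $\theta=n/r$. Determine $\beta$, $\zeta$, $\uth$ there from $\mathsf a=0$, $\mathsf j=0$, $\mathsf b=0$, keeping $\zeta$ and $\uth$ continuous.

On $[R,2R]$ the trace-free part of $\chi$ satisfies $|\hat\chi|=O(R^{-1-q})$. Equations \eqref{a}--\eqref{b} and \eqref{af} give successively
\[
\|\beta\|_{C^2}=O(R^{-1-2q}),\qquad\|\zeta\|_{C^1}=O(R^{-q}),\qquad\uth=O(R^{-1}).
\]
For $r\ge2R$ we have $\gamma=r^2\og$, $\beta=0$ and $\zeta=r^{-n}\zeta_0$, with $\zeta_0=O(R^{n-q})$ independent of $r$. Averaging \eqref{b} gives
\begin{equation}\label{dM}
\mathcal M'(r)=\frac{r^n}{2n}\Big\la\frac{n(n-1)}{r^2}-R_\gamma+2|\zeta|_\gamma^2+\beta\uth+2\mathsf b\Big\ra .
\end{equation}
The total scalar curvature is stationary at $\og$ under trace-free variations. Hence $r^2\la R_\gamma\ra=n(n-1)+O(R^{-2q})$ on $[R,2R]$. It follows that the total variation of $\mathcal M$ on $[R,\infty)$ is $O(R^{n-1-2q})$. Since $2q>n-1$, we may fix $R$ so that $\mathcal M\le E_B+\varepsilon/2$ on $[R,\infty)$.

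It remains to remove $\zeta_0$. For $r\ge R_1\gg R$ put $\zeta=\varphi(r/R_1)r^{-n}\zeta_0$. If $\beta$ depends only on $r$, then $\mathsf j$ is supported in $[R_1,2R_1]$ and $|\mathsf j|_\gamma\le C_1R_1^{-n-2}$, with $C_1$ independent of $R_1$. Prescribe $\mathsf a=\mathsf b=C_1R_1^{-n-2}$ on this interval and $\mathsf a=\mathsf b=0$ beyond it, and solve for $\beta$ and $\uth$. Then \eqref{dec} holds, and \eqref{std} holds for $r\ge2R_1$. We still have $\uth=O(1/r)$, so by \eqref{dM} this step changes $\mathcal M$ by $O(R_1^{-1})$. Since $\mathcal M=\la M\ra$ for $r\ge2R_1$, the lemma follows.
\end{proof}

\begin{lem}\label{space}
Let standard null data with $\uth\ge0$ on $\Sigma$ be given, and let $\delta>0$. There are smooth initial data $(g,k)$ on $[t_0,\infty)\times S^n$, with $\mu>|J|$ and with the decay in Theorem \ref{pen}, such that:
\begin{enumerate}
\item[(i)] $g$ induces the given metric on $\Sigma$, and $A_*=|\Sigma|$;
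\item[(ii)] after a constant rescaling of $L$, the expansions and connection form of $\Sigma$ are $(\theta',\uth,\zeta)$, with $0<\theta'\le\theta$;
\item[(iii)] $E=\la M\ra+2\delta$ and $P=P[M]$, where $P[\,\cdot\,]$ is a fixed linear map.
\end{enumerate}
\end{lem}

\begin{proof}
We keep the leaf metrics $\gamma$ throughout. We choose $u$ and $k$ on three intervals and then smooth the result.

{\it Step 1: the end.} Let $\rho$ be so large that \eqref{std} holds for $r\ge\rho$. On $r\ge\rho$ put
\begin{gather*}
u=1+r^{1-n}W,\qquad W=e^{\frac1n\log(r/\rho)\oD}M+\delta(2-\rho/r),\\
\eta=-r^{1-n}dM,\qquad z=\frac{r^{-n}}n\oD M,\qquad
B=\frac{r^{2-n}}{n-1}\Big(\mathring\nabla^2M-\frac1n(\oD M)\og\Big).
\end{gather*}
The heat semigroup is bounded on every $C^i(S^n)$. So $W$ and its derivatives with respect to $\log r$ and the angles are bounded, independently of $\rho$.

On the unit sphere, the divergence of the trace-free Hessian of $M$ is $\frac{n-1}n\,d(\oD M+nM)$. With this, \eqref{c1} and \eqref{c2} show that $J$ would vanish if $u$ were equal to $1$. The part of $\mu$ that is linear in $u-1$ is $nr^{-n-1}(r\dot W-\frac1n\oD W)$. Consequently
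\[
\mu=n\delta\rho\,r^{-n-2}+O(r^{-2n}),\qquad|J|=O(r^{-2n}),
\]
with constants independent of $\rho$. As $n\ge2$, we have $\mu>|J|$ on $r\ge\rho$ when $\rho$ is large. The data have the required decay, and $E=\lim\la W\ra=\la M\ra+2\delta$. The momentum is the Euclidean flux of $k-(\tr k)g$, which is linear in $M$ and independent of $\rho$ and $\delta$. This gives (iii).

Let $\phi=-\rho^{1-n}M$. At $r=\rho$ we have $\eta=d\phi$ and
\[
\theta_\pm=\frac n\rho\Big(1-(M+\delta)\rho^{1-n}+O(\rho^{2-2n})\Big).
\]
By \eqref{std}, both $e^\phi\theta$ and $e^{-\phi}\uth$ have the same expansion with $\delta$ replaced by $0$. We fix $\rho$ so large that also
\begin{equation}\label{gap}
0<\theta_+<e^{\phi}\theta,\qquad0<\theta_-<e^{-\phi}\uth\qquad\text{at }r=\rho .
\end{equation}

{\it Step 2: a nearly null slice.} On $[t_0,\rho]$ add a small positive constant to $\beta$ and to $\mathsf b$. Solve \eqref{b} again, with the same value of $\uth$ on $\Sigma$. This increases $\mathsf a$ and leaves $\mathsf j$ unchanged. So \eqref{dec} becomes strict, while \eqref{gap} persists. For small $\epsilon>0$ put
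\[
u=\epsilon,\qquad B=\frac\chi\epsilon-\frac{\epsilon\uth}{2n}\gamma,\qquad\eta=\zeta,\qquad z=\frac\beta\epsilon .
\]
Then
\begin{equation}\label{exp}
\theta_+=\frac2\epsilon\Big(\theta-\frac{\epsilon^2}4\uth\Big),\qquad\theta_-=\frac\epsilon2\uth ,
\end{equation}
which gives (ii). Substituting in \eqref{c1} and \eqref{c2}, we find
\begin{gather*}
\epsilon^2(\mu+J(\nu))=2\mathsf a+O(\epsilon^2),\qquad\mu-J(\nu)=\mathsf b+O(\epsilon^2),\\
\epsilon J^\top=\mathsf j+O(\epsilon^2).
\end{gather*}
Hence $\mu>|J|$ on $[t_0,\rho]$ for small $\epsilon$.

Label the data of this step by ``in'' and those of Step 1 by ``out''. Put $\vartheta=\phi+\log(\epsilon/2)$. By \eqref{gap} and \eqref{exp}, we may fix $\epsilon$ so that
\begin{equation}\label{jump}
0<\theta_\pm^{\rm out}<e^{\pm\vartheta}\theta_\pm^{\rm in},\qquad\eta^{\rm out}=\eta^{\rm in}+d\vartheta\qquad\text{at }r=\rho .
\end{equation}

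{\it Step 3: a thin layer.} On $[\rho,\rho+\sigma]$, let $\log\theta_\pm$ and $\eta$ be affine in $r$. They interpolate between the inner values at $\rho$ and the outer values at $\rho+\sigma$. Put
\[
u=\frac{2n}{r(\theta_++\theta_-)},\qquad B=\frac{\theta_+-\theta_-}{2n}\gamma,\qquad uz=\frac\vartheta\sigma .
\]
As $\sigma\to0$, \eqref{c1} and \eqref{c2} give
\begin{align*}
u(\mu\pm J(\nu))&=\frac{\theta_\pm}\sigma\log\frac{e^{\pm\vartheta}\theta_\pm^{\rm in}(\rho)}{\theta_\pm^{\rm out}(\rho)}+O(1),\\
uJ^\top&=\frac1\sigma\big(\eta^{\rm out}(\rho)-\eta^{\rm in}(\rho)-d\vartheta\big)+O(1).
\end{align*}
By \eqref{jump}, the first quantities tend to $+\infty$ and the second stays bounded. So $\mu>|J|$ in the layer for small $\sigma$.

{\it Step 4: smoothing.} We now have piecewise smooth data with finitely many junctions in $t$, and $\mu>|J|$ on each closed piece. The quantities $u,p,\eta$ and their tangential derivatives are continuous. Only $z$ and the trace-free part $\hat B$ of $B$ may jump.

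Regard $\mu$ and $J$ as functions of $(\dot u,\dot p,\dot\eta,z,dz,\hat B,\dv\hat B)$, with continuous coefficients. By \eqref{c1} and \eqref{c2}, $J$ is affine in these variables and $\mu$ is the sum of an affine function and $-\frac12|\hat B|^2$. Thus $\mu-|J|$ is concave in them.

Mollify $u,p,\eta,z,\hat B$ in $t$ near each junction. Patch them to the original data by a fixed cut-off function whose derivative is supported where the data are smooth. Near a junction, Jensen's inequality shows that the new $\mu-|J|$ is at least the mollification of the old one, up to an error tending uniformly to zero. Elsewhere the data converge smoothly. So $\mu>|J|$ is preserved.

Finally, the unit field $\nu$ has divergence $\mathsf H=\theta/u>0$ everywhere. By the divergence theorem, every hypersurface enclosing $\Sigma$ has area at least $|\Sigma|$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
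Fix $\varepsilon>0$ and take the standard data of Lemma \ref{flat}. For $s\ge0$, keep $\gamma,\beta,\zeta$ and $\mathsf b$, and let $\uth_s$ be the solution of \eqref{b} with $\uth_s=s\uth$ on $\Sigma$. The quantities $\mathsf a,\mathsf b,\mathsf j$ are unchanged, so these are again standard null data.

Equation \eqref{b} is a linear ordinary differential equation for $\uth$ along each generator. Hence $\uth_s$, and with it the function $M_s$ in \eqref{std}, is affine in $s$. Let $\cP_s$ be the Hermitian form of the energy-momentum $(\la M_s\ra,P[M_s])$. Then
\[
\cP_s=\cP_0-s\mathcal S
\]
for a Hermitian form $\mathcal S$. Lemma \ref{space} realizes $\cP_s+2\delta I$, for every $\delta>0$, as the ADM form of smooth spacelike data. Since $\theta'\le\theta$, the form $\Q_1$ of their boundary is at least the form $\Q_s$ of $\Sigma$.

First let $s=0$. Theorem \ref{pos}(iii) gives $E>|P|$. The boundary has $\mathsf H-p=0$, so Theorem \ref{pen} applies to $(g,-k)$. Letting $\delta\to0$, we find that $\cP_0$ is positive definite and
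\begin{equation}\label{P0}
(\det\cP_0)^{1/\ell}\ge\tfrac12(|\Sigma|/\omega_n)^{\frac{n-1}n}.
\end{equation}

Next let $\tau_1\ge\dots\ge\tau_\ell$ be the eigenvalues of $\mathcal S$ relative to $\cP_0$. If $s<\kappa_j^{-2}$, then $\Q_s$ has fewer than $j$ negative eigenvalues. By Theorem \ref{pos}(iii) the same holds for $\cP_s+2\delta I$ for all $\delta>0$, and hence for $\cP_s$. This means $s\tau_j\le1$. Therefore
\[
\tau_j\le\kappa_j^2\le1,\qquad j=1,\dots,\ell .
\]
In particular $\cP_1\ge0$. Its mean eigenvalue is $\la M_1\ra$, so by \eqref{P0}
\[
E_B+\varepsilon\ge\la M_1\ra\ge(\det\cP_1)^{1/\ell}
=(\det\cP_0)^{1/\ell}\prod_{j=1}^\ell(1-\tau_j)^{1/\ell}\ge\m(\Sigma).
\]
Since $\varepsilon$ is arbitrary, the theorem is proved.
\end{proof}

Combining Theorems \ref{main} and \ref{pos}, we have

\begin{coro}
Let $N$ satisfy the dominant energy condition. Suppose $\Sigma$ has $\uth>0$, bounds a compact connected spin spacelike hypersurface $\Omega$, and is the first cut of an asymptotically flat outgoing null hypersurface with Bondi mass $m_B$. Then
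\[
0\le\m(\Sigma)\le m_B,
\]
and the first inequality is strict unless $\Omega$ carries a nonzero parallel spinor.
\end{coro}

\section{Comparison with the Liu-Yau mass and large sphere limit}

In this section $n=2$, so $\ell=4$. We take $\Sigma$ to be a sphere with positive Gaussian curvature and $\uth>0$, and we scale $L$ so that $\theta=\uth=|H|$. Let $X$ be an isometric embedding of $\Sigma$ into $\R^3$, with mean curvature $k_0$. In the notation of \cite{mtx},
\[
\mly(\Sigma)=\frac1{8\pi}\int_\Sigma(k_0-|H|),\qquad\V=\pm\frac1{8\pi}\int_\Sigma dX(\zeta^\sharp).
\]
The sign will play no role.

Let $S_r$ be the coordinate spheres in an end of an initial data set which is asymptotically flat in the sense of \cite{mtx}. That is, $g-\delta=O(r^{-1})$ with two derivatives and $k=O(r^{-2})$ with one derivative. We recall from \cite[Lemma 3.1 and Theorem 3.1]{mtx} that $k_0-|H|=O(r^{-2})$ on $S_r$, and that $\mly(S_r)\to E$ and $|\V_r|\to|P|$.

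\begin{thm}
\begin{enumerate}
\item[(i)] If $\kappa_1\le1$, then $\mly(\Sigma)\ge\m(\Sigma)$. Consequently
\[
E(\Sigma,X,T_0)\ge\sqrt{1+|a|^2}\,\m(\Sigma)-\la a,\V\ra .
\]
\item[(ii)] On $S_r$,
\[
\frac r2(1-\kappa_j^2)=
\begin{cases}
\mly(S_r)-|\V_r|+O(r^{-1}),&j=1,2,\\
\mly(S_r)+|\V_r|+O(r^{-1}),&j=3,4.
\end{cases}
\]
If $E>|P|$, or if $S_r$ bounds a compact hypersurface as in Theorem \ref{pos}(i) for all large $r$, then $\lim_{r\to\infty}\m(S_r)=\sqrt{E^2-|P|^2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By the Hodge decomposition of $\zeta$, there are functions $\phi$ and $f$ with
\[
\D=U e^{\phi/2}D_\Sigma\,e^{-\phi/2}U,\qquad U=e^{f\,e_1\cdot e_2}.
\]
The operator $U$ is unitary and $D_\Sigma$ is invertible on a $2$-sphere. So the $\kappa_j$ are the singular values of $K_1$, where
\[
K_w=\tfrac12|H|^{1/2}e^{w\phi/2}D_\Sigma^{-1}e^{-w\phi/2}|H|^{1/2},\qquad w\in\mathbb C .
\]
On the lines $\operatorname{Re}w=\pm1$, $K_w$ is unitarily equivalent to $K_1$ or to $K_1^*$. The spectrum of $K_0$ is symmetric and its eigenspaces are quaternionic. So its largest singular value $\bar\kappa$ has multiplicity at least four. The three lines theorem, applied to $\Lambda^4K_w$, gives $\bar\kappa^4\le\kappa_1\kappa_2\kappa_3\kappa_4$. By the inequality of arithmetic and geometric means,
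\begin{equation}\label{gm}
\prod_{j=1}^4(1-\kappa_j^2)^{1/4}\le1-\bar\kappa^2 .
\end{equation}

We now argue as in \cite{ra1}. Shi and Tam \cite{st} construct a scalar flat, asymptotically flat extension of $\Sigma$ with boundary mean curvature $|H|/\bar\kappa$ and with mass at most $\frac1{8\pi}\int(k_0-|H|/\bar\kappa)$. With $k=0$, its boundary has $\Q_1\ge0$. By Theorem \ref{pos}(iii) its mass is nonnegative, so $\int|H|\le\bar\kappa\int k_0$. Using Minkowski's inequality and \eqref{gm}, we obtain
\[
\mly(\Sigma)\ge\frac{1-\bar\kappa}{8\pi}\int_\Sigma k_0\ge(1-\bar\kappa)\sqrt{\frac{|\Sigma|}{4\pi}}\ge(1-\bar\kappa^2)\sqrt{\frac{|\Sigma|}{16\pi}}\ge\m(\Sigma).
\]
The second assertion follows from \eqref{mtx}.

(ii) Since $\nu\cdot\zeta\cdot\Gamma=\zeta\cdot e_0$, the numbers $\kappa_j^{-1}$ are the positive eigenvalues $\lambda$ of the self-adjoint problem
\begin{equation}\label{ev}
\big(\nu\cdot D_{S_r}+\tfrac12\zeta\cdot e_0\big)\psi=\tfrac12\lambda|H|\psi
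\end{equation}
on $\mathbb S$. Compare it with the same problem for $X(S_r)\subset\R^3$, in which $\zeta=0$ and $|H|=k_0$. The latter has the eigenvalue $1$ on the four-dimensional space of constant spinors. After scaling to unit size it converges to the problem on the round sphere. So $1$ is its first positive eigenvalue, and the next one tends to $2$.

We have $k_0-|H|=O(r^{-2})$. Also $|\zeta|=O(r^{-2})$, because $\zeta$ differs from its value in the frame of the slice by the differential of $\operatorname{artanh}(p/\mathsf H)$. After scaling, \eqref{ev} is therefore a perturbation of order zero and of size $O(r^{-1})$. On a constant spinor $\psi$,
\begin{align*}
\int_{S_r}\big\la\big(\nu\cdot D_{S_r}+\tfrac12\zeta\cdot e_0-\tfrac12|H|\big)\psi,\psi\big\ra&=4\pi\big\la(\mly\pm\V_r\cdot e_0)\psi,\psi\big\ra,\\
\int_{S_r}\tfrac12|H||\psi|^2&=4\pi r\big(1+O(r^{-1})\big)|\psi|^2 .
\end{align*}
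First order perturbation theory gives $\lambda=1+r^{-1}(\mly\mp|\V_r|)+O(r^{-2})$, each value with multiplicity two. This proves the expansion. Either of the two hypotheses ensures $\kappa_1\le1$ for large $r$, and the limit follows from \eqref{mass}.
\end{proof}

Part (ii) identifies the vector $\W$ of \cite{mtx} with the first order splitting of the top singular values.

Theorem \ref{main} requires the outgoing null hypersurface of $\Sigma$ to be free of caustics, and we have not classified its equality case. We also do not know whether
\[
\sqrt{E^2-|P|^2}\ge\m(\Sigma)
\]
holds for every outer-minimizing $\Sigma$ in a general asymptotically flat initial data set satisfying the dominant energy condition. The linearity in $\uth$, on which our proof rests, is lost on a spacelike hypersurface.

\begin{thebibliography}{99}
\bibitem{al} S. Alexakis, {\it The Penrose inequality on perturbations of the Schwarzschild exterior}, preprint, 2015.
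\bibitem{bc} R. Bartnik and P. Chru\'sciel, {\it Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. 579 (2005).
\bibitem{bj} H. Bray and J. Jauregui, {\it Time flat surfaces and the monotonicity of the spacetime Hawking mass}, Comm. Math. Phys. 335 (2015).
\bibitem{cww} P.-N. Chen, M.-T. Wang and Y.-K. Wang, {\it Rigidity of time-flat surfaces in the Minkowski spacetime}, Math. Res. Lett. 21 (2014).
\bibitem{dm} A. Dougan and L. Mason, {\it Quasilocal mass constructions with positive energy}, Phys. Rev. Lett. 67 (1991).
\bibitem{gj} E. Gourgoulhon and J. L. Jaramillo, {\it A 3+1 perspective on null hypersurfaces and isolated horizons}, Phys. Rep. 423 (2006).
\bibitem{he} M. Herzlich, {\it A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds}, Comm. Math. Phys. 188 (1997).
\bibitem{hm} O. Hijazi and S. Montiel, {\it A holographic principle for the existence of parallel spinor fields and an inequality of Shi-Tam type}, arXiv:1502.04859.
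\bibitem{ja} J. Jauregui, {\it Fill-ins of nonnegative scalar curvature, static metrics, and quasi-local mass}, arXiv:1106.4339.
\bibitem{lo} J. Lott, {\it A spinorial quasilocal mass}, arXiv:2212.09619.
\bibitem{ms} M. Mars and A. Soria, {\it On the Penrose inequality along null hypersurfaces}, Class. Quantum Grav. 33 (2016).
\bibitem{mtx} P. Miao, L.-F. Tam and N. Xie, {\it Some estimates of Wang-Yau quasilocal energy}, Class. Quantum Grav. 26 (2009).
\bibitem{oai} OpenAI, {\it The spacetime Penrose inequality and enclosing area}, preprint, 2026, github.com/openai/math.
\bibitem{ra1} S. Raulot, {\it Total mean curvature and first Dirac eigenvalue}, arXiv:2210.13037.
\bibitem{ra2} S. Raulot, {\it Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.
\bibitem{ro} H. Roesch, {\it Proof of a null Penrose conjecture using a new quasi-local mass}, Comm. Anal. Geom. 29 (2021).
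\bibitem{sa} J. Sauter, {\it Foliations of null hypersurfaces and the Penrose inequality}, Ph.D. thesis, ETH Z\"urich, 2008.
\bibitem{st} Y. Shi and L.-F. Tam, {\it Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002).
\bibitem{wy} M.-T. Wang and S.-T. Yau, {\it Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009).
\bibitem{wi} E. Witten, {\it A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).
\end{thebibliography}

\end{document}
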